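\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hs}{\mathring{H}^{\frac s2}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title[The best constant in the remainder term]{The best constant in the remainder term of the fractional Sobolev inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the best constant in the remainder term inequality of Chen, Frank and Weth for the embedding $\Hs(\R^N)\hookrightarrow L^{\frac{2N}{N-s}}(\R^N)$ lies between $\frac1{10}\cdot\frac{2s}{N+s+2}$ and $\frac{2s}{N+s+2}$ for all $N\ge1$ and all $s\in(0,N)$. For $N=1$ we prove that it equals the upper bound and is not attained, for every $s\in(0,1)$. This settles a conjecture of K\"onig.
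\end{abstract}

\maketitle

\section{Introduction}

Let $0<s<N$ and $q=\frac{2N}{N-s}$. This paper is concerned with the sharp Sobolev inequality
\begin{equation}\label{sob}
\|u\|_{s/2}^2:=\int_{\R^N}|\xi|^s|\hat u|^2\,d\xi\ \ge\ \cS\,|u|_q^2\qquad\text{for }u\in\Hs(\R^N).
\end{equation}
All functions are real-valued, and $|\cdot|_r$ is the $L^r$-norm. Lieb \cite{L} found the best constant $\cS$ and showed that the set $\cM$ of optimizers consists of the multiples, translates and dilates of $(1+|x|^2)^{-\frac{N-s}2}$. Write $d(u,\cM)$ for the distance from $u$ to $\cM$ in the norm $\|\cdot\|_{s/2}$. Extending the theorem of Bianchi and Egnell \cite{BE} for $s=2$, Chen, Frank and Weth \cite{CFW} proved by a compactness argument that
\begin{equation}\label{alpha}
\alpha(N,s):=\inf_{u\notin\cM}\frac{\|u\|_{s/2}^2-\cS|u|_q^2}{d^2(u,\cM)}>0 .
\end{equation}
They asked for an explicit lower bound, and they showed that the best constant in the limit of small distance to $\cM$ is
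\[
\alpha_*=\alpha_*(N,s):=\frac{2s}{N+s+2}.
\]
Our first result says that the global and the local constant never differ by more than a factor of ten.

\begin{theorem}\label{thm1}
For all $N\ge1$ and all $s\in(0,N)$ we have $\frac1{10}\alpha_*\le\alpha(N,s)\le\alpha_*$. In particular,
\[
\|u\|_{s/2}^2-\cS|u|_q^2\ \ge\ \frac{s}{5(N+s+2)}\,d^2(u,\cM)\qquad\text{for all }u\in\Hs(\R^N).
\]
\end{theorem}

The first constructive lower bound is due to Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL}, who proved $\alpha(N,2)\ge c/N$ with a computable constant $c>0$. Chen, Lu and Tang obtained explicit bounds for all $s$ in \cite{CLT1}, the optimal order as $N\to\infty$ and as $s\to0$ for $s<2$ in \cite{CLT2}, and the bound $c_s/N$ for each fixed $s\ge2$ in \cite{CLT3}. These proofs rest on rearrangement flows and truncations, and they do not give the optimal order when $s$ grows with $N$ or approaches $N$. Theorem~\ref{thm1} shows that $\alpha(N,s)$ is comparable to $s/N$ in the whole range. For $s=2$ it gives $\frac{2}{5(N+4)}\le\alpha(N,2)\le\frac4{N+4}$.

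For $N\ge2$, K\"onig proved that $\alpha(N,s)<\alpha_*$ and that the infimum in \eqref{alpha} is attained \cite{K1,K2}. For $N=1$ he showed that the quotient is at least $\alpha_*$ near $\cM$, and he conjectured that $\alpha(1,s)=\alpha_*$ and that there is no minimizer \cite[Conjecture 2]{K3}. Peteranderl, Wei and Wu \cite{PWW} recently confirmed this for $s$ close to $1$; they estimate the length of their interval as roughly $e^{-10^{55}}$. Our second result is the full conjecture.

\begin{theorem}\label{thm2}
Let $N=1$ and $s\in(0,1)$. Then $\alpha(1,s)=\frac{2s}{s+3}$, and
\[
\|u\|_{s/2}^2-\cS|u|_q^2\ >\ \frac{2s}{s+3}\,d^2(u,\cM)\qquad\text{for all }u\in\Hs(\R)\setminus\cM .
\]
\end{theorem}

Let us describe the proofs. Both take place on the sphere $\Sp^N$. For Theorem~\ref{thm1} we pass to the dual Hardy--Littlewood--Sobolev inequality, as in \cite{C,CLT1}. Frank and Lieb \cite{FL2} identified its optimizers by multiplying a maximizer with the coordinate functions and summing the second variations. We apply their variations to almost maximizers of a functional which contains the distance to $\cM$. The distance is not smooth, but we show that it is smooth in an explicit tube around $\cM$, and we let the functional depend on it only inside this tube. When $N-s$ is small the tube is thin, and a second use of the same variations compensates for this. Neither rearrangement nor compactness is needed. Second variation arguments of Frank--Lieb type also appear in \cite{PWW} and, under a center of mass constraint, in \cite{GLWY}.

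For Theorem~\ref{thm2} we start from the fact that $\pi$-periodic functions on the circle satisfy the desired inequality, as one sees by doubling the angle. This device is used for the even part of a function in \cite{PWW}, where the odd part is treated by perturbation from the limit $s\to1$. We choose instead a conformal frame in which the four quadrants carry the same $L^q$-mass, and we reflect each quadrant to a $\pi$-periodic function. Reflection at equal mass was used by Frank and Lieb \cite{FL1} in another proof of Lieb's theorem. Here we need a quantitative form of the underlying reflection positivity.

Section~\ref{sec2} sets up the problem on the sphere. Section~\ref{sec3} contains the proof of Theorem~\ref{thm1} for $N\ge2$. In Section~\ref{sec4}, which is independent of Section~\ref{sec3}, we prove Theorem~\ref{thm2} and with it the case $N=1$ of Theorem~\ref{thm1}.

For $N\ge2$ we do not determine $\alpha(N,s)$ exactly, and the factor $10$ is not optimal. Finding the exact value, or the minimizers from \cite{K2}, remains an open problem.

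\section{Preliminaries}\label{sec2}

Throughout we put
\[
a=\frac{N-s}2,\qquad b=\frac{N+s}2,\qquad p=\frac Nb=\frac q{q-1},\qquad \mu=\frac{a+1}{b+1},
\]
so that $a+b=N$, $b-a=s$ and $\alpha_*=\frac s{b+1}=1-\mu$. Integrals and $L^r$-norms on $\Sp^N$ refer to the uniform probability measure. We write $u_k$ for the component of $u$ in the spherical harmonics of degree $k$; thus $u_0=\int u$. On $H^{\frac s2}(\Sp^N)$ we use the norm
\[
\|u\|_*^2=\sum_{k\ge0}\lambda_k|u_k|_2^2,\qquad\lambda_k=\prod_{i=0}^{k-1}\frac{b+i}{a+i},
\]
with scalar product $\langle\cdot,\cdot\rangle_*$.

We recall some standard facts; see \cite{L} and \cite[Section 2]{CFW}. Up to a common factor on both sides, stereographic projection turns \eqref{sob} into
\begin{equation}\label{sobS}
\|u\|_*^2\ge|u|_q^2 .
\end{equation}
Equality holds exactly for the multiples of the functions
\[
h_y(\xi)=\bigl(\sqrt{1+|y|^2}-y\cdot\xi\bigr)^{-a},\qquad y\in\R^{N+1},
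\]
and $\|h_y\|_*=1$. Hence $\alpha(N,s)$ is the best constant $\alpha$ in
\[
\|u\|_*^2-|u|_q^2\ge\alpha\,d^2(u),\qquad\text{where }\ d^2(u)=\|u\|_*^2-\sup_y\langle u,h_y\rangle_*^2 .
\]
For a conformal map $\tau$ of $\Sp^N$ with Jacobian $J_\tau$, the transformation $u\mapsto J_\tau^{1/q}u\circ\tau$ preserves $\langle\cdot,\cdot\rangle_*$ and $|\cdot|_q$. These transformations permute the $h_y$ transitively.

For $f\in L^p(\Sp^N)\setminus\{0\}$ let $Tf=\sum_k\lambda_k^{-1}f_k$, so that $\langle Tf,u\rangle_*=\int fu$. Put
\[
I(f)=\int f\,Tf=\|Tf\|_*^2,\qquad m(f)=\sup_y\Bigl(\int fh_y\Bigr)^2,\qquad z(f)=1-\frac{m(f)}{I(f)}.
\]
The dual form of \eqref{sobS} is $I(f)\le|f|_p^2$. The supremum in $m(f)$ is attained, since $h_y\rightharpoonup0$ in $L^q$ as $|y|\to\infty$. The quantities $|f|_p$, $I(f)$ and $m(f)$ are invariant under $f\mapsto J_\tau^{1/p}f\circ\tau$. By Hersch's lemma \cite{H} (see also \cite{FL2}), one can choose $\tau$ so that the transformed function has vanishing center of mass
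\[
c(f):=|f|_p^{-p}\int|f|^p\,\xi\ \in\R^{N+1}.
\]

Our first lemma measures how far the optimizers bend away from their tangent space at $h_0=1$. It involves the constant
\[
K=\frac{2N(a+1)(b+1)}{(N+3)\,ab}.
\]
Since $ab\le N^2/4$ and $N\le2b$, we have $2<K<2+2/a$.

\begin{lemma}\label{tube}
Let $\varphi(y)=\int h_y$. Then $1-\varphi(y)\ge c_0\min\{|y|^2,1\}$ for some $c_0=c_0(N,s)>0$. If $u_0=1$, $u_1=0$ and $\eps:=\sqrt K\,\|u-1\|_*\le1$, then
\begin{equation}\label{tubeeq}
-\eps\le\langle u,h_y\rangle_*\le1-(1-\eps)(1-\varphi(y))\qquad\text{for all }y\in\R^{N+1}.
\end{equation}
In particular $d(u)=\|u-1\|_*$.
\end{lemma}

\begin{proof}
Fix a unit vector $\omega$. Let $g_R=h_{(\sinh R)\omega}$ and write $\varphi(R)=\int g_R$. The functions $g_R$ form the orbit of $1$ under a one-parameter group of conformal transformations, so $\langle g_R,g_r\rangle_*=\varphi(R-r)$. With $\nu=\frac{ab}{N+1}$, the derivatives with respect to $R$ at $R=0$ are
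\[
g_0'=a\,\omega\cdot\xi,\qquad g_0''=\nu(Z-1),\qquad Z:=\frac{a(a+1)}\nu\Bigl((\omega\cdot\xi)^2-\frac1{N+1}\Bigr).
\]
Here $\|g_0'\|_*^2=\nu$. The function $Z$ is a spherical harmonic of degree two, and $\|Z\|_*^2=K$ because $\int(\omega\cdot\xi)^4=\frac3{(N+1)(N+3)}$.

For $R>0$ we have $-\varphi'(R)=\langle g_R,g_0'\rangle_*=b\int g_R\,\omega\cdot\xi>0$, since $g_R$ is increasing in $\omega\cdot\xi$. Together with $\varphi''(0)=-\nu$, this gives the first claim.

The degree one part of $g_R$ is a multiple of $g_0'$. Therefore
\[
W(R):=\Bigl\|\sum_{k\ge2}(g_R)_k\Bigr\|_*^2=1-\varphi^2-\frac{(\varphi')^2}\nu ,
\]
and for $R>0$
\[
W'=2|\varphi'|\Bigl(\varphi+\frac{\varphi''}\nu\Bigr)=2|\varphi'|\,\langle g_R,Z\rangle_*\le2|\varphi'|\sqrt{KW}.
\]
As $W(0)=0$, integration yields $\sqrt W\le\sqrt K(1-\varphi)$. Hence $|\langle u,h_y\rangle_*-\varphi(y)|\le\eps(1-\varphi(y))$, which implies \eqref{tubeeq}.
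\end{proof}

Take $u=1+tY$ with a spherical harmonic $Y$ of degree two. For small $t$ the lemma gives $d^2(u)=t^2\lambda_2|Y|_2^2$. Since $\lambda_1=q-1$, we also have $\|u\|_*^2-|u|_q^2=t^2(\lambda_2-\lambda_1)|Y|_2^2+o(t^2)$. This recovers the known bound
\begin{equation}\label{upper}
\alpha(N,s)\le1-\lambda_1/\lambda_2=\alpha_* .
\end{equation}

Next we consider the variations $f^{j,t}=(1+t\xi_j)f$ for $j=1,\dots,N+1$. With $v_j(f)=\int\xi_jf\,Tf$ we have
\begin{align}
I(f^{j,t})&=I(f)+2t\,v_j(f)+t^2I(\xi_jf),\label{expI}\\
|f^{j,t}|_p^2&=|f|_p^2\bigl(1+2t\,c_j(f)+t^2n_j+O(|t|^3)\bigr),\qquad\sum_jn_j=\frac ab+\frac sb|c(f)|^2.\label{expP}
\end{align}
Indeed, $n_j=(p-1)|f|_p^{-p}\int|f|^p\xi_j^2+(2-p)c_j(f)^2$. The error term in \eqref{expP} is uniform in $f$. We also define
\[
V(f)=\sum_{k\ge1}\gamma_kI(f_k),\qquad\gamma_k=\frac{k(k+N-1)}{(b+k)(a+k-1)}=1-\frac{b(a-1)}{(b+k)(a+k-1)} .
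\]
The identity in part (i) below is the computation behind \cite{FL2}.

\begin{lemma}\label{coord}
Let $N\ge2$ and $f\in L^p(\Sp^N)\setminus\{0\}$.

{\rm(i)} We have $\sum_jI(\xi_jf)=\frac abI(f)+\frac sbV(f)$ and $V(f)\ge\frac2{b+1}z(f)I(f)$.

{\rm(ii)} If $f_1=0$, then
\[
|v(f)|^2\le L\bigl(I(f)-f_0^2\bigr)\sum_{k\ge3}\gamma_kI(f_k),\qquad\text{where }L=\frac{(N+2)(b+3)}{(N+3)(b+2)}.
\]
\end{lemma}

\begin{proof}
(i) The operator $\sum_j\xi_jT\xi_j$ commutes with rotations, so it suffices to prove the identity for a spherical harmonic $Y$ of degree $k$. The case $k=0$ is clear. For $k\ge1$, the function $\xi_jY$ has components in the degrees $k\pm1$ only. From $\sum_j|\xi_jY|_2^2=|Y|_2^2$ and $\sum_j|\nabla(\xi_jY)|_2^2=|\nabla Y|_2^2+N|Y|_2^2$ we obtain
\[
\sum_j|(\xi_jY)_{k+1}|_2^2=\frac{k+N-1}{2k+N-1}|Y|_2^2,\qquad\sum_j|(\xi_jY)_{k-1}|_2^2=\frac k{2k+N-1}|Y|_2^2 .
\]
Consequently
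\[
\frac{\sum_jI(\xi_jY)}{I(Y)}=\frac{k+N-1}{2k+N-1}\cdot\frac{a+k}{b+k}+\frac k{2k+N-1}\cdot\frac{b+k-1}{a+k-1}=\frac ab+\frac sb\gamma_k .
\]
If $a\ge1$, then $\gamma_k\ge\gamma_1=\frac N{a(b+1)}\ge\frac2{b+1}$. If $a\le1$, then $\gamma_k\ge1\ge\frac2{b+1}$. The inequality in (i) now follows from $f_0^2\le m(f)$.

(ii) Let $\omega$ be a unit vector. In the Gegenbauer basis with axis $\omega$, the three-term recurrence shows that the map $Y\mapsto((\omega\cdot\xi)Y)_{k+1}$ on harmonics of degree $k$ has the squared singular values
\[
\frac{(k+1-l)(k+N-1+l)}{(2k+N)^2-1},\qquad0\le l\le k .
\]
The largest one corresponds to $l=0$. Since $f_1=0$, it follows that
\[
|\omega\cdot v(f)|=\Bigl|\sum_{k\ge2}(\lambda_k^{-1}+\lambda_{k+1}^{-1})\int(\omega\cdot\xi)f_kf_{k+1}\Bigr|\le\sum_{k\ge2}\bigl(L_k\,I(f_k)\,\gamma_{k+1}I(f_{k+1})\bigr)^{1/2},
\]
where
\[
L_k=\frac{(2k+N)^2}{(2k+N)^2-1}\cdot\frac{(k+N-1)(b+k+1)}{(k+N)(b+k)}\le\frac{(k+N)(b+k+1)}{(k+N+1)(b+k)} .
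\]
The last expression equals $1+\frac a{(k+N+1)(b+k)}$, so it is at most $L$ for $k\ge2$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\section{Proof of the uniform lower bound on the sphere}\label{sec3}

In this section $N\ge2$, and we set
\[
\beta=\frac{b(N+3)}{(b+2)(N+1)},\qquad\text{so that}\qquad\frac1\beta=1+\frac{2(a+1)}{b(N+3)}>1 .
\]
We begin with the second variation of $m$ inside the tube given by Lemma~\ref{tube}.

\begin{lemma}\label{varm}
Let $f\in L^p(\Sp^N)$ satisfy $f_0=1$, $f_1=0$ and $\eps:=\sqrt{K(I(f)-1)}<1$. Then $m(f^{j,t})=1+t^2r_j+O(|t|^3)$, where $r_j\ge0$ and
\[
\sum_jr_j\le\frac ab+\frac{b+1}{b\beta}\cdot\frac{\gamma_2I(f_2)}{1-\eps}.
\]
The error term is uniform as long as $|f|_p$ and $(1-\eps)^{-1}$ stay bounded.
\end{lemma}

\begin{proof}
The matrix $C=\int f\,\xi\otimes\xi$ has trace $1$. We write it as
\[
C=\frac1{N+1}\Bigl(1+\frac b{a+1}E\Bigr),\qquad\tr E=0 .
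\]
The fourth moments of $\xi$ give $|f_2|_2^2=\frac{(N+1)(N+3)}2\tr\bigl(C-\frac1{N+1}\bigr)^2$, that is,
\begin{equation}\label{trE}
\frac N{N+1}\tr E^2=K\,I(f_2)\le\eps^2 .
\end{equation}
As $E$ is symmetric and traceless, its operator norm is therefore at most $\eps$.

Let $F(y)=\int fh_y$ and $F_j(y)=\int\xi_jfh_y$. Since $F_j(0)=0$, we have $|F_j(y)|\le\mathrm{const}\cdot\min\{|y|,1\}$. Now apply Lemma~\ref{tube} to $u=Tf$. It shows that, for small $t$, the supremum of $|F+tF_j|$ is the maximum of $F+tF_j$ over a ball $|y|\le\mathrm{const}\cdot|t|$. In this ball we use
\[
h_y=1+a\,y\cdot\xi+\tfrac a2\bigl((a+1)(y\cdot\xi)^2-|y|^2\bigr)+O(|y|^3)
\]
and $1-(a+1)C=\frac b{N+1}(1-E)$ to get
\[
F(y)+tF_j(y)=1-\frac{ab}{2(N+1)}\,y\cdot(1-E)y+at\,(Cy)_j+O(|t|^3).
\]
Maximizing over $y$ and squaring, we obtain the expansion with
\[
r_j=\frac{a(N+1)}b\bigl(C(1-E)^{-1}C\bigr)_{jj}.
\]
Finally, the identity $\frac{(1+\kappa x)^2}{1-x}=1+(1+2\kappa)x+\frac{(1+\kappa)^2x^2}{1-x}$ with $\kappa=\frac b{a+1}$ gives
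\[
\sum_jr_j=\frac ab+\frac{a(N+1)}{b(a+1)^2}\tr\frac{E^2}{1-E}\le\frac ab+\frac{a(N+1)}{b(a+1)^2}\cdot\frac{\tr E^2}{1-\eps}.
\]
By \eqref{trE} and $\gamma_2=\frac{2(N+1)}{(a+1)(b+2)}$, this is the asserted bound.
\end{proof}

The following elementary observation replaces compactness. Suppose that
\[
g_n(t)=g_n(0)+A_nt+B_nt^2+O(|t|^3)\le0\qquad\text{for }|t|\le t_0,
\]
where $t_0>0$ and the error term are uniform in $n$. Then
\begin{equation}\label{max}
g_n(0)\to0,\quad A_n\to A,\quad B_n\to B\qquad\Longrightarrow\qquad A=0\ \text{ and }\ B\le0 .
\end{equation}
When we apply this along a sequence of functions, we pass to a subsequence on which the finitely many bounded scalar quantities involved converge. We denote their limits by the same letters.

The main step is an improved Hardy--Littlewood--Sobolev inequality. Define
\[
\Phi(z)=\alpha_*\beta\int_0^z\Bigl(1-\sqrt{\frac{Kx}{1-x}}\Bigr)_+dx\qquad\text{for }0\le z\le1 .
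\]

\begin{proposition}\label{hls}
For all $f\in L^p(\Sp^N)\setminus\{0\}$ we have
\[
|f|_p^2\ge\bigl(1+\Phi(z(f))\bigr)I(f).
\]
\end{proposition}

\begin{proof}
Fix $\tilde K>K$, and let $\tilde\Phi$ be defined like $\Phi$ with $\tilde K$ in place of $K$. It suffices to prove the inequality for $\tilde\Phi$. This function is constant on $[\tilde z,1]$, where $\tilde z=\frac1{\tilde K+1}<\frac13$. Suppose that
\[
\Lambda:=\sup_{f\ne0}\frac{(1+\tilde\Phi(z(f)))I(f)}{|f|_p^2}>1 .
\]
Let $(f^{(n)})$ be a maximizing sequence with $z(f^{(n)})\to z$. Then $I(f^{(n)})$ is comparable to $|f^{(n)}|_p^2$, and $z>0$ because $I(f)\le|f|_p^2$. We will show that $V(f^{(n)})/I(f^{(n)})\to0$ after suitable conformal transformations. This contradicts Lemma~\ref{coord}(i).

\smallskip
\emph{Case 1: $z>\tilde z$.} We may assume that $|f^{(n)}|_p=1$ and $c(f^{(n)})=0$. Under the variations $f^{j,t}$ the quantities $I$ and $m$ change by $O(|t|)$. So $z(f^{j,t})>\tilde z$ for $f=f^{(n)}$, large $n$ and $|t|\le t_0$. We apply \eqref{max} to $(1+\tilde\Phi(1))I(f^{j,t})-\Lambda|f^{j,t}|_p^2$ and sum over $j$. By \eqref{expI}, \eqref{expP} and Lemma~\ref{coord}(i),
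\[
(1+\tilde\Phi(1))\Bigl(\frac abI+\frac sbV\Bigr)\le\frac ab\Lambda=\frac ab(1+\tilde\Phi(1))I .
\]
Hence $V=0$.

\smallskip
\emph{Case 2: $0<z\le\tilde z$.} We may assume that the supremum in $m(f^{(n)})$ is attained at $y=0$ and that $f^{(n)}_0=1$. Then $f^{(n)}_1=0$, and in the limit $m=1$ and $I=\frac1{1-z}$. Put
\[
\eps=\sqrt{\frac{Kz}{1-z}},\qquad\tilde\eps=\sqrt{\frac{\tilde Kz}{1-z}},\qquad\text{so that}\quad\eps<\tilde\eps\le1 .
\]
In particular, Lemma~\ref{varm} applies uniformly for large $n$.

Let $\Psi$ be defined like $\tilde\Phi$, but without taking the positive part. Then $\Psi$ is smooth on $(0,1)$, and $\Psi\le\tilde\Phi$ with equality on $[0,\tilde z]$. The function $H(I,m)=I\,(1+\Psi(1-m/I))$ is homogeneous of degree one. At the limit point,
\[
H_m=-\Psi'(z)=-\alpha_*\beta(1-\tilde\eps),\qquad H_I=1+\Psi(z)+(1-z)\Psi'(z)\ge1,
\]
\[
H_{II}=\frac{(1-z)^2\Psi''(z)}I=-\frac{\alpha_*\beta\,\tilde\eps\,(1-z)}{2zI}.
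\]
We apply \eqref{max} to $H(I(f^{j,t}),m(f^{j,t}))-\Lambda|f^{j,t}|_p^2$ with $f=f^{(n)}$, noting that $\Lambda|f^{(n)}|_p^2\to H$. The linear terms give $H_Iv=Hc$. The sum of the quadratic terms gives
\[
H_I\Bigl(\frac abI+\frac sbV\Bigr)+H_m\sum_jr_j+2H_{II}|v|^2\le H\Bigl(\frac ab+\frac sb|c|^2\Bigr).
\]
Split $V=V_2+V'$ with $V_2=\gamma_2I(f_2)$, and abbreviate $B=\frac bs\alpha_*\beta=\frac{b\beta}{b+1}$. Using Euler's identity $H=IH_I+H_m$ and Lemma~\ref{varm}, we arrive at
\begin{equation}\label{key}
H_IV-\frac{1-\tilde\eps}{1-\eps}V_2\le\Bigl(\frac{H_I^2}H+\frac{2b}s|H_{II}|\Bigr)|v|^2 .
\end{equation}
By Lemma~\ref{coord}(ii) we have $|v|^2\le LzIV'$. Moreover $IH_I/H\le1+(1-z)\Psi'(z)$, and $\Psi'(z)\le B(1-\tilde\eps)$ because $s<b$. Since $H_I\ge1$, the right side of \eqref{key} is at most
\[
H_IL\bigl(z+z(1-z)\Psi'(z)+B\tilde\eps(1-z)\bigr)V'\le H_I\,\vartheta\,V',\qquad\vartheta:=L\bigl(z+(1-z)B\bigr).
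\]
To estimate $\vartheta$, we note that $L-1=\frac a{(N+3)(b+2)}\le\frac1{b+1}$ and
\[
L\beta=\frac{b(b+3)(N+2)}{(b+2)^2(N+1)}\le\frac{b(b+3)}{(b+1)(b+2)}<1 .
\]
Thus $\vartheta\le1+\frac z{b+1}-\frac{1-z}{b+1}<1$. Now \eqref{key} yields
\[
\Bigl(H_I-\frac{1-\tilde\eps}{1-\eps}\Bigr)V_2+H_I(1-\vartheta)V'\le0 .
\]
Both coefficients are positive, and so $V=0$.
\end{proof}

The next proposition transfers this estimate to the Sobolev side. The free parameter $\zeta$ is what allows us to handle small values of $a$, for which $K$ is large.

\begin{proposition}\label{transfer}
For every $\zeta>0$ we have $\alpha_*/\alpha(N,s)\le\sup_{0<x\le\min\{\zeta,1\}}G(x)$, where
\[
G(x)=(1+\Phi(x))\Bigl(\frac{\alpha_*x}{\Phi(x)}+(1-x)\Bigl(\alpha_*+\frac a{2\zeta}\Bigr)\Bigr).
\]
\end{proposition}

\begin{proof}
Let $\|u\|_*=1$. Put $\kappa=2\alpha_*\zeta/a$, $\eta=\frac\kappa{1+\kappa}$ and
\[
\Lambda=\sup_{|f|_p=1}\Bigl(I(f)+\kappa\Bigl(\int fu\Bigr)^2\Bigr).
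\]
Since $(\int fu)^2\le I(f)$, testing with a multiple of $|u|^{q-2}u$ gives $\Lambda\ge(1+\kappa)|u|_q^2$. Take a maximizing sequence $(f^{(n)})$. Let $x$ and $x'$ be the limits of $z(f^{(n)})$ and $1-(\int f^{(n)}u)^2/I(f^{(n)})$, respectively. By Proposition~\ref{hls},
\begin{equation}\label{t1}
|u|_q^2\le\frac\Lambda{1+\kappa}\le\frac{1-\eta x'}{1+\Phi(x)},\qquad\text{hence}\qquad1-|u|_q^2\ge\frac{\Phi(x)+\eta x'}{1+\Phi(x)} .
\end{equation}

We claim that $x\le\zeta$. For each $n$, transform $f^{(n)}$ and $u$ by the same conformal map so that $c(f^{(n)})=0$. Apply \eqref{max} to $I(f^{j,t})+\kappa(\int f^{j,t}u)^2-\Lambda|f^{j,t}|_p^2$ with $f=f^{(n)}$. We sum over $j$ and drop the nonnegative terms $\kappa(\int\xi_jfu)^2$. This gives
\[
\frac abI+\frac sbV\le\frac ab\Lambda\le\frac ab(1+\kappa)I .
\]
In particular $I>0$ and $sV\le a\kappa I$. Lemma~\ref{coord}(i) now implies $x\le\frac{a\kappa(b+1)}{2s}=\zeta$.

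Write $d(u)=\sin\theta$, $x=\sin^2\theta_1$ and $x'=\sin^2\theta_2$, with angles in $[0,\frac\pi2]$. In the limit, $\theta_1$ is the angle between $Tf^{(n)}$ and the cone of optimizers, and $\theta_2$ is the angle between the lines through $Tf^{(n)}$ and $u$. So $\theta\le\theta_1+\theta_2$, and therefore
\[
d(u)\le\sqrt x+\sqrt{x'(1-x)} .
\]
Indeed, for $\theta_1+\theta_2\le\frac\pi2$ this follows from the addition formula. Otherwise $x'\ge1-x$, and the right side is at least $1$. If $x>0$, the Cauchy--Schwarz inequality and \eqref{t1} give
\[
d^2(u)\le\bigl(\Phi(x)+\eta x'\bigr)\Bigl(\frac x{\Phi(x)}+\frac{1-x}\eta\Bigr)\le\frac{G(x)}{\alpha_*}\bigl(1-|u|_q^2\bigr),
\]
because $\alpha_*/\eta=\alpha_*+\frac a{2\zeta}$. If $x=0$, then $d^2(u)\le x'\le\eta^{-1}(1-|u|_q^2)$, and $\alpha_*/\eta\le G(0+)$.
\end{proof}

It remains to choose $\zeta$.

\begin{proof}[Proof of Theorem~\ref{thm1} for $N\ge2$]
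The upper bound is \eqref{upper}. For the lower bound, note that $\Phi$ is concave, satisfies $\Phi(x)\le x$, and is constant on $[z_0,1]$, where $z_0=\frac1{K+1}<\frac13$. By Fubini's theorem,
\[
\Phi(1)=\alpha_*\beta\int_0^1\frac{t^2\,dt}{K+t^2}.
\]
Hence $\Phi(1)\le\frac16$. The Cauchy--Schwarz inequality bounds the integral from below by $(3K+\frac95)^{-1}$, so that
\[
D:=\frac{\alpha_*}{\Phi(1)}\le\frac{3K+\frac95}\beta\le\frac1\beta\Bigl(\frac{39}5+\frac6a\Bigr),\qquad Dz_0\le\frac3\beta .
\]
From $\frac{b+1}b\le\frac{N+2}N$ we also get, with $a_1=\max\{a,1\}$,
\[
\frac1\beta=1+\frac{2\mu(b+1)}{b(N+3)}\le1+\frac{2\mu}N\le1+\frac\mu{a_1}.
\]

For $0<x\le z_0$ we have $\alpha_*x/\Phi(x)\le Dz_0$ by concavity. Moreover $(1+\Phi(x))(1-x)\le1$ and $x+(1+\Phi(x))(1-x)\le\frac76$. Recalling that $\alpha_*=1-\mu$, we find
\begin{equation}\label{G1}
G(x)\le\frac3\beta+\frac76\alpha_*+\frac a{2\zeta}\le3+\max\Bigl\{\frac3{a_1},\frac76\Bigr\}+\frac a{2\zeta}\qquad\text{for }0<x\le z_0 .
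\end{equation}
On $[z_0,1]$ the function $G$ is affine, and
\begin{equation}\label{G2}
G(x)\le x(D+\alpha_*)+\frac76(1-x)\Bigl(1+\frac a{2\zeta}\Bigr).
\end{equation}
Finally, for $a\ge1$ and $\bar a=\min\{a,7\}$,
\begin{equation}\label{G3}
D+\alpha_*\le\Bigl(\frac{39}5+\frac6{\bar a}\Bigr)\Bigl(1+\frac\mu{\bar a}\Bigr)+1-\mu\le\Bigl(\frac{39}5+\frac6{\bar a}\Bigr)\Bigl(1+\frac1{\bar a}\Bigr).
\end{equation}
We distinguish three cases.

\emph{If $a\le3$}, we take $\zeta=z_0$. Then $\frac a{2\zeta}\le\frac{3a}2+1$. For $a\le1$ the bound \eqref{G1} is at most $8.5$. On $1\le a\le3$ it is dominated by a convex function with endpoint values $8.5$ and $\frac{29}3$.

\emph{If $3\le a\le7$}, we take $\zeta=\frac58$. Then \eqref{G1} is at most $3+\frac76+\frac{28}5<9.8$. By \eqref{G2} and \eqref{G3},
\[
G\bigl(\tfrac58\bigr)\le\frac58\Bigl(\frac{39}5+\frac6a\Bigr)\Bigl(1+\frac1a\Bigr)+\frac7{16}\Bigl(1+\frac{4a}5\Bigr).
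\]
The right side is convex in $a$. It is less than $9.7$ at $a=3$ and less than $9.1$ at $a=7$.

\emph{If $a\ge7$}, we take $\zeta=a$. Then \eqref{G1} is less than $5$, and $G(1)=D+\alpha_*<9.9$ by \eqref{G3}.

In each case Proposition~\ref{transfer} gives $\alpha_*/\alpha(N,s)\le10$.
\end{proof}

\section{The optimal remainder term in dimension one}\label{sec4}

Now let $N=1$, so that $a+b=1$ and $0<a<\frac12<b<1$. We regard functions on $\Sp^1$ as $2\pi$-periodic functions of $\theta$. For a $\pi$-periodic function $g(\theta)=\tilde g(2\theta)$ we put
\[
Q(g)=\|\tilde g\|_*^2=\sum_{k\ge0}\lambda_k|g_{2k}|_2^2 .
\]
Applying \eqref{sobS} to $\tilde g$, we get
\begin{equation}\label{double}
|g|_q^2\le Q(g).
\end{equation}
We first compare $Q$ with the original norm.

\begin{lemma}\label{margin}
Every $\pi$-periodic $g\in H^{\frac s2}(\Sp^1)$ satisfies
\[
Q(g)+\frac{\alpha_*}{35}\,|g-g_0-g_2|_2^2\le\mu\|g\|_*^2+\alpha_*g_0^2 .
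\]
\end{lemma}

\begin{proof}
The terms of degree $0$ on the two sides agree since $\mu+\alpha_*=1$. Those of degree $2$ agree since $\mu\lambda_2=\lambda_1$. Let $\rho_k=\mu\lambda_{2k}/\lambda_k$. Then $\rho_1=1$ and
\[
\frac{\rho_{k+1}}{\rho_k}=\frac{(b+2k)(b+2k+1)(a+k)}{(a+2k)(a+2k+1)(b+k)}=1+\frac{sab}{(a+2k)(a+2k+1)(b+k)} .
\]
So for $k\ge2$ we have
\[
\mu\lambda_{2k}-\lambda_k\ge(\rho_2-1)\lambda_2=\alpha_*\frac{b^2(b+1)}{(a+1)(a+2)(a+3)}\ge\frac{\alpha_*}{35}.\qedhere
\]
\end{proof}

The next lemma is the quantitative form of reflection positivity. We write $[w]$ for the mean value of $w$ over $(-\frac\pi2,\frac\pi2)$, and we set $\psi_n(\theta)=\sec\frac\theta2\,\tan^n\frac\theta2$ on this interval.

\begin{lemma}\label{reflect}
Let $w\in H^{\frac s2}(\Sp^1)$ satisfy $w(\pi-\theta)=-w(\theta)$, and let $g=w\,\sgn\cos\theta$. Then $g\in H^{\frac s2}(\Sp^1)$ and
\[
\|w\|_*^2-\|g\|_*^2\ge\frac{\pi s}2\bigl([w\psi_0]^2+[w\psi_2]^2\bigr).
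\]
\end{lemma}

\begin{proof}
We use the standard representation (see, e.g., \cite[Section 2]{PWW})
\[
\|w\|_*^2=|w|_2^2+\frac{c_s}2\iint\frac{(w(\theta)-w(\theta'))^2}{|\sin\frac{\theta-\theta'}2|^{2b}},\qquad c_s=\frac{s\sqrt\pi\,\Gamma(a)}{2\,\Gamma(a+\frac12)},
\]
where both integrals are taken with respect to the probability measure. Since $\cos\frac{x+y}2\ge|\sin\frac{x-y}2|$ for $|x|,|y|<\frac\pi2$, it shows that $w\mapsto g$ is bounded in $\|\cdot\|_*$. So we may assume that $w$ is a trigonometric polynomial. The integrals below then converge absolutely, as $2b<2$.

Only pairs of points in opposite half circles contribute to the difference of the norms. Writing them as $x$ and $\pi-y$, we find
\[
\|w\|_*^2-\|g\|_*^2=\frac{c_s}{\pi^2}\int_{-\frac\pi2}^{\frac\pi2}\int_{-\frac\pi2}^{\frac\pi2}\frac{w(x)w(y)}{\cos^{2b}\frac{x+y}2}\,dx\,dy=c_s\int_\R[we^{\omega\theta}]^2\,k_b(\omega)\,d\omega .
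\]
Here we used the classical formula \cite[5.13.2]{DLMF}
\[
\frac1{\cos^{2b}\frac t2}=\int_\R e^{\omega t}k_b(\omega)\,d\omega\quad\text{for }|t|<\pi,\qquad k_b(\omega)=\frac{4^b\,|\Gamma(b+i\omega)|^2}{2\pi\,\Gamma(2b)} .
\]
The duplication and reflection formulas give $c_sk_b(0)=\tan\frac{\pi s}2\ge\frac{\pi s}2$. Moreover, since $b\ge\frac12$,
\[
\frac{k_b(\omega)}{k_b(0)}=\prod_{n\ge0}\Bigl(1+\frac{\omega^2}{(b+n)^2}\Bigr)^{-1}\ge\frac1{\cosh\pi\omega}=k_{1/2}(\omega).
\]
We may therefore replace $c_sk_b$ by $\frac{\pi s}2k_{1/2}$ and obtain
\[
\|w\|_*^2-\|g\|_*^2\ge\frac{\pi s}2\cdot\frac1{\pi^2}\int_{-\frac\pi2}^{\frac\pi2}\int_{-\frac\pi2}^{\frac\pi2}\frac{w(x)w(y)}{\cos\frac{x+y}2}\,dx\,dy=\frac{\pi s}2\sum_{n\ge0}[w\psi_n]^2 .
\]
In the last step we used $\sec\frac{x+y}2=\sum_n\psi_n(x)\psi_n(y)$.
\end{proof}

Let $X$ be the set of the four functions $1$, $\sgn\cos\theta$, $\sgn\sin\theta$ and $\sgn\sin2\theta$. For $\chi\in X$, let $H_\chi$ be the subspace of functions in $H^{\frac s2}(\Sp^1)$ that have the same parities as $\chi$ under the reflections $\theta\mapsto-\theta$ and $\theta\mapsto\pi-\theta$. The space $H^{\frac s2}(\Sp^1)$ is the orthogonal sum of the $H_\chi$. If $w\in H_\chi$, then $\chi w$ is invariant under both reflections and hence $\pi$-periodic. By Lemma~\ref{reflect} and its rotated version, $\chi w$ belongs to $H^{\frac s2}(\Sp^1)$.

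\begin{lemma}\label{sector}
If $\chi\in X\setminus\{1\}$ and $w\in H_\chi\setminus\{0\}$, then $Q(\chi w)<\mu\|w\|_*^2$.
\end{lemma}

\begin{proof}
First let $\chi=\sgn\sin2\theta$. Then $w(\theta)=\tilde w(2\theta)$ with an odd function $\tilde w$. Lemma~\ref{reflect}, applied to a rotation of $\tilde w$, gives $Q(\chi w)\le Q(w)$. Lemma~\ref{margin} gives $Q(w)\le\mu\|w\|_*^2$, because $w_0=0$. The second inequality is strict unless $w$ is a multiple of $\sin2\theta$. In that case the first one is strict, since $[\psi_0\cos\theta]>0$.

The two remaining cases differ by a rotation, so let $\chi=\sgn\cos\theta$. Put
\[
g=\chi w,\qquad\sigma^2=[g\psi_0]^2+[g\psi_2]^2,\qquad\delta=|g-g_0-g_2|_2 .
\]
Since $\mu s=(a+1)\alpha_*\ge\alpha_*$, Lemmas~\ref{margin} and \ref{reflect} give
\begin{equation}\label{three}
\mu\|w\|_*^2-Q(g)\ge\alpha_*\Bigl(\frac\pi2\sigma^2+\frac{\delta^2}{35}-g_0^2\Bigr).
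\end{equation}
To control $g_0$, we approximate the constant $1$ by a combination of $\psi_0$ and $\psi_2$. With $\ell=\log(1+\sqrt2)$, elementary integration yields
\begin{align*}
\tfrac\pi4\,[\psi_0\cos2\theta]&=\ell-\tfrac23\sqrt2=-0.06143\ldots,\\
\tfrac\pi4\,[\psi_2\cos2\theta]&=\tfrac{31}6\sqrt2-\tfrac{17}2\ell=-0.18490\ldots
\end{align*}
So there is $\kappa\in(0.33,\frac13)$ such that $\psi=\psi_0-\kappa\psi_2$ satisfies $[\psi\cos2\theta]=0$. In terms of $t=\tan^2\frac\theta2\in[0,1]$ we have $\psi=\sqrt{1+t}\,(1-\kappa t)$, which is concave in $t$. Hence
\[
0.94\le\min\{1,\sqrt2(1-\kappa)\}\le\psi\le(1+\tfrac t2)(1-0.33\,t)\le1.05 .
\]
In particular, $[\psi]\ge0.94$, and the standard deviation of $\psi$ is at most $0.055$.

The function $g$ is even, so $g_2$ is a multiple of $\cos2\theta$. Thus
\[
g_0[\psi]=[g\psi]-\bigl[(g-g_0-g_2)(\psi-[\psi])\bigr],
\]
and consequently $0.94\,|g_0|\le\sqrt{10/9}\;\sigma+0.055\,\delta$. By the Cauchy--Schwarz inequality,
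\[
0.88\,g_0^2\le\Bigl(\frac{20}{9\pi}+35\cdot0.055^2\Bigr)\Bigl(\frac\pi2\sigma^2+\frac{\delta^2}{35}\Bigr)\le0.82\Bigl(\frac\pi2\sigma^2+\frac{\delta^2}{35}\Bigr).
\]
So the right side of \eqref{three} is positive unless $\sigma=\delta=g_0=0$. In that case $g$ would be a multiple of $\cos2\theta$ with $[g\psi_0]=0$. This forces $g=0$, which is excluded.
\end{proof}

These lemmas give the sharp inequality in a suitable frame.

\begin{proposition}\label{quadrants}
Let $u\in H^{\frac s2}(\Sp^1)$, and suppose that $|u|^q$ has the same integral over each of the four arcs $\Omega_i=(\frac{i\pi}2,\frac{(i+1)\pi}2)$, $i=0,\dots,3$. Then
\[
\|u\|_*^2-|u|_q^2\ge\alpha_*\|u-u_0\|_*^2,
\]
with equality only if $u$ is constant.
\end{proposition}

\begin{proof}
Decompose $u=\sum_{\chi\in X}w_\chi$ with $w_\chi\in H_\chi$. Let $\chi(i)$ be the value of $\chi$ on $\Omega_i$. The function
\[
u^{(i)}=\sum_{\chi\in X}\chi(i)\,\chi w_\chi
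\]
agrees with $u$ on $\Omega_i$ and is invariant under both reflections. By assumption, $|u^{(i)}|_q=|u|_q$. We apply \eqref{double} to each $u^{(i)}$ and average over $i$. The vectors $(\chi(i))_i$ are mutually orthogonal, so the mixed terms cancel. With Lemma~\ref{margin} for $\chi=1$ and Lemma~\ref{sector} for $\chi\ne1$, we obtain
\[
|u|_q^2\le\frac14\sum_{i=0}^3Q(u^{(i)})=\sum_{\chi\in X}Q(\chi w_\chi)\le\mu\sum_{\chi\in X}\|w_\chi\|_*^2+\alpha_*u_0^2=\mu\|u\|_*^2+\alpha_*u_0^2 .
\]
This is the claimed inequality.

If equality holds, then $w_\chi=0$ for $\chi\ne1$ by Lemma~\ref{sector}, and $u=u_0+u_2$ by Lemma~\ref{margin}. Moreover, equality holds in \eqref{double} for $u$. So $u(\theta/2)$ is a trigonometric polynomial and a multiple of some $h_y$. For $y\ne0$, the function $h_y$ has no entire extension in $\theta$. Hence $u$ is constant.
\end{proof}

Every function can be brought into such a frame, and this completes the argument.

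\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $u\in H^{\frac s2}(\Sp^1)\setminus\{0\}$. We look for points $p_0,\dots,p_3\in\Sp^1\subset\mathbb C$, in counterclockwise order, which cut the circle into four arcs of equal $|u|^q$-mass and have cross ratio
\[
\varrho:=\frac{|p_0-p_1|\,|p_2-p_3|}{|p_1-p_2|\,|p_3-p_0|}=1 .
\]
First replace $|u|^q$ by $|u|^q+\delta$ with $\delta>0$. Parametrize the circle by normalized mass through a homeomorphism $P:\R/\mathbb Z\to\Sp^1$, and take $p_i=P(t+\frac i4)$. Then $\varrho$ is continuous in $t$, and $\varrho(t+\frac14)=1/\varrho(t)$. So $\varrho(t)=1$ for some $t$. As $\delta\to0$, the four points converge along a subsequence. The limit points cut $|u|^q$ into four equal masses. In particular they are distinct, and so they still satisfy $\varrho=1$.

The M\"obius map of the circle which sends $p_0,p_1,p_2$ to $1,i,-1$ preserves $\varrho$, and thus it sends $p_3$ to $-i$. By conformal invariance we may therefore assume that $u$ satisfies the hypothesis of Proposition~\ref{quadrants}. Since constants are optimizers,
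\[
\|u\|_*^2-|u|_q^2\ge\alpha_*\|u-u_0\|_*^2\ge\alpha_*\,d^2(u).
\]
The first inequality is strict unless $u$ is an optimizer. Together with \eqref{upper} and $\alpha_*(1,s)=\frac{2s}{s+3}$, this proves Theorem~\ref{thm2}, and with it the case $N=1$ of Theorem~\ref{thm1}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BE} G. Bianchi and H. Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. 100 (1991), 18--24.

\bibitem{C} E. A. Carlen, \emph{Duality and stability for functional inequalities}, Ann. Fac. Sci. Toulouse Math. (6) 26 (2017), 319--350.

\bibitem{CLT1} L. Chen, G. Lu and H. Tang, \emph{Stability of Hardy--Littlewood--Sobolev inequalities with explicit lower bounds}, arXiv:2301.04097.

\bibitem{CLT2} L. Chen, G. Lu and H. Tang, \emph{Optimal asymptotic lower bound for stability of fractional Sobolev inequality and the stability of log-Sobolev inequality on the sphere}, arXiv:2312.11787.

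\bibitem{CLT3} L. Chen, G. Lu and H. Tang, \emph{Optimal stability of Hardy--Littlewood--Sobolev and Sobolev inequalities of arbitrary orders with dimension-dependent constants}, arXiv:2405.17727.

\bibitem{CFW} S. Chen, R. L. Frank and T. Weth, \emph{Remainder terms in the fractional Sobolev inequality}, Indiana Univ. Math. J. 62 (2013), 1381--1397.

\bibitem{DEFFL} J. Dolbeault, M. J. Esteban, A. Figalli, R. L. Frank and M. Loss, \emph{Sharp stability for Sobolev and log-Sobolev inequalities, with optimal dimensional dependence}, Camb. J. Math. 13 (2025); arXiv:2209.08651.

\bibitem{FL1} R. L. Frank and E. H. Lieb, \emph{Inversion positivity and the sharp Hardy--Littlewood--Sobolev inequality}, Calc. Var. Partial Differential Equations 39 (2010), 85--99.

\bibitem{FL2} R. L. Frank and E. H. Lieb, \emph{A new, rearrangement-free proof of the sharp Hardy--Littlewood--Sobolev inequality}, Oper. Theory Adv. Appl. 219, Birkh\"auser, 2012, 55--67.

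\bibitem{GLWY} C. Gui, T. Li, J. Wei and Z. Ye, \emph{A positive answer to the generalized Chang--Yang conjecture on $\Sp^N$}, arXiv:2608.13497.

\bibitem{H} J. Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A-B 270 (1970), A1645--A1648.

\bibitem{K1} T. K\"onig, \emph{On the sharp constant in the Bianchi--Egnell stability inequality}, Bull. Lond. Math. Soc. 55 (2023); arXiv:2210.08482.

\bibitem{K2} T. K\"onig, \emph{Stability for the Sobolev inequality: existence of a minimizer}, J. Eur. Math. Soc. (2025).

\bibitem{K3} T. K\"onig, \emph{An exceptional property of the one-dimensional Bianchi--Egnell inequality}, arXiv:2308.16794.

\bibitem{L} E. H. Lieb, \emph{Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. (2) 118 (1983), 349--374.

\bibitem{DLMF} F. W. J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

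\bibitem{PWW} J. W. Peteranderl, J. Wei and Y. Wu, \emph{On K\"onig's non-existence conjecture for the one-dimensional fractional Bianchi--Egnell inequality}, arXiv:2611.20394.

\end{thebibliography}

\end{document}
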